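\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\expec}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\matR}{\mathbb{R}}
\newcommand{\matC}{\mathbb{C}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\abs}[1]{|#1|}
\newcommand{\hest}{\widehat{h}}
\newcommand{\gest}{\widehat{g}}
\newcommand{\test}{\widehat{t}}
\newcommand{\hU}{\widehat{h}^{\mathrm{U}}}
\newcommand{\hT}{\widehat{h}^{\mathrm{T}}}
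\newcommand{\lambbar}{\overline{\lambda}}
\newcommand{\lambmin}{\lambda_{\min}}

\title{Sharp error bounds for denoising smooth modulo signals on a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Noisy modulo samples on a graph can be denoised by placing them on the unit circle and solving a Laplacian regularized least squares problem. Tyagi \cite{tyagi} analysed two relaxations of this problem, an unconstrained quadratic program (UCQP) and a trust region subproblem (TRS). He proved upper bounds on their error in a restricted range of Gaussian noise levels, and asked for an optimal analysis on general graphs.

We determine the worst-case $\ell_2$ risk of both estimators up to absolute constants, for every connected graph, smoothness level, noise level and regularization parameter. In the same generality, we show that the minimax risk is given up to absolute constants by a semidefinite program, and we find the largest possible gap between the two estimators and the minimax risk. For $n$ modulo samples of a univariate Lipschitz function, the bound on the squared error improves from $n^{2/3}$ to the optimal $n^{1/3}$. In that setting both estimators remove all but a vanishing fraction of the noise when $n\sigma\to\infty$ and $e^{4\pi^2\sigma^2}=o(n)$, and no estimator does so otherwise.
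\end{abstract}

\section{Introduction}\label{sec:intro}
Self-reset analog to digital converters and interferometric imaging devices record a function $f$ only modulo a known period. If the period is scaled to $1$, the data take the form
\begin{equation}\label{eq:samples}
y_i=(f(x_i)+\eta_i)\bmod 1;\quad i=1,\dots,n,
\end{equation}
with noise terms $\eta_i$. A standard way to recover the values $f(x_i)$ is to denoise the modulo samples and then unwrap them \cite{CT,FT}. This paper is about the denoising stage. We ask how accurate the existing estimators for it are, and how accurate any estimator can be.

\paragraph{Notation.} We write $[n]=\{1,\dots,n\}$, $\iota=\sqrt{-1}$, and $\ones$ for the vector of ones. The relation $a\lesssim b$ means $a\le Cb$ for an absolute constant $C$, and $a\asymp b$ means $a\lesssim b\lesssim a$. The letters $c,C$ denote positive absolute constants that may change between statements. All matrices are real, and $\preceq$ is the positive semidefinite order on symmetric matrices. Let
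\[
\calC_n=\{g\in\matC^n:\abs{g_i}=1\text{ for all }i\},
\]
and let $\Pi:\matC^n\to\calC_n$ be the entrywise projection $\Pi(g)_i=g_i/\abs{g_i}$, with $\Pi(g)_i=1$ if $g_i=0$.

\subsection{Denoising by Laplacian regularization}
Cucuringu and Tyagi \cite{CT} encode the samples as $z_i=\exp(\iota2\pi y_i)$ and join nearby sampling points in a graph with Laplacian $L$. Their estimator is the solution of
\begin{equation}\label{prog:qcqp}
\min_{g\in\calC_n}\ \norm{g-z}_2^2+\gamma g^*Lg, \tag{QCQP}
\end{equation}
where $\gamma>0$. This program is nonconvex. Two tractable relaxations of it are
\begin{equation}\label{prog:trs}
\min_{g\in\matC^n:\ \norm{g}_2^2=n}\ \norm{g-z}_2^2+\gamma g^*Lg \tag{TRS}
\end{equation}
and
\begin{equation}\label{prog:ucqp}
\min_{g\in\matC^n}\ \norm{g-z}_2^2+\gamma g^*Lg. \tag{UCQP}
\end{equation}
In both cases the solution $\gest$ is turned into the estimate $\hest=\Pi(\gest)$.

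\subsection{Problem setup}\label{subsec:setup}
We use the model of Tyagi \cite{tyagi}. Let $G=([n],E)$ be a connected graph with $n\ge2$ and maximum degree $\triangle$. Its Laplacian $L$ has eigenvalues $0=\lambda_n<\lambda_{n-1}=\lambmin\le\dots\le\lambda_1$. For $\lambda>0$, let $N(\lambda)$ be the number of eigenvalues smaller than $\lambda$. For some $B>0$, the unknown signal $h$ lies in
\[
\calH(B)=\{h\in\calC_n:h^*Lh\le B\},
\]
and we observe
\begin{equation}\label{eq:model}
z_i=h_i\exp(\iota2\pi\eta_i),\qquad \eta_i\sim\mathcal N(0,\sigma^2)\text{ i.i.d.},\quad\sigma>0.
\end{equation}
The worst-case risk of an estimator $\hest:\calC_n\to\calC_n$ and the minimax risk are
\[
R(\hest)=\sup_{h\in\calH(B)}\expec\norm{\hest-h}_2^2,\qquad R_\star=\inf_{\hest}R(\hest).
\]

The main theorems of \cite{tyagi} give sufficient conditions for
\begin{equation}\label{eq:denoise}
\norm{\hest-h}_2^2\le\varepsilon\norm{z-h}_2^2
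\end{equation}
with a prescribed $\varepsilon\in(0,1)$. For \eqref{prog:ucqp}, this holds in expectation if some $\lambbar\in[\lambmin,\lambda_1]$ satisfies
\begin{equation}\label{eq:old}
N(\lambbar)\lesssim\varepsilon n\quad\text{and}\quad\frac{\triangle B}{\varepsilon^2n\lambbar^2}\lesssim\sigma^2\lesssim1.
\end{equation}
The high probability version also needs $\sigma\gtrsim\log n/\sqrt{\varepsilon n}$. For \eqref{prog:trs}, one needs in addition $(\log n/\sqrt n)^{1/2}\lesssim\sigma\lesssim\sqrt\varepsilon$, along with conditions that tie $B$ and $\sigma$ to a gap in the spectrum. We know of no later improvement of these results. They leave three questions.
\begin{enumerate}
\item What is the true error of the two estimators on a general graph, and how should $\gamma$ be chosen? This is the first open problem in \cite{tyagi}.
\item Which restrictions on $\sigma$ are necessary? It is suggested in \cite{tyagi} that the lower bound on $\sigma$ and the stricter conditions for \eqref{prog:trs} come from the proofs.
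\item Can another estimator do better?
\end{enumerate}

\paragraph{Example: modulo samples of a function.} Let $f:[0,1]\to\matR$ be $M$-Lipschitz and let $x_i=\frac{i-1}{n-1}$. With Gaussian noise, \eqref{eq:samples} is an instance of \eqref{eq:model} on the path graph $P_n$, with $h_i=\exp(\iota2\pi f(x_i))$ and $B=4\pi^2M^2/(n-1)$.

\subsection{Main results}
The noise level enters our results through
\[
\rho=e^{-2\pi^2\sigma^2},\qquad s^2=\rho^{-2}-1=e^{4\pi^2\sigma^2}-1.
\]
Here $s^2$ is the variance of the unbiased estimate $z_i/\rho$ of $h_i$. If $\sigma\le\frac1{2\pi}$, then $\rho\asymp1$ and $s\asymp\sigma$.

\paragraph{Results for \eqref{prog:ucqp} and \eqref{prog:trs}.} For $t\ge0$, put
\[
S_t=(I+tL)^{-1},\qquad Q_t=I-S_t,\qquad D(t)=\tr S_t^2,\qquad v_i(t)=s^2(S_t^2)_{ii}.
\]
Let $\hU_t=\Pi(S_tz)$ be the estimate obtained from \eqref{prog:ucqp} with $\gamma=t$. Let $\hT_t$ be the one obtained from \eqref{prog:trs} with
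\begin{equation}\label{eq:Gamma}
\gamma=\Gamma(t):=\rho\,t\sqrt{1+s^2D(t)/n}\ \in[\rho t,t].
\end{equation}
Since $t^2D(t)$ increases with $t$, the map $\Gamma$ is a bijection of $(0,\infty)$, so every value of $\gamma$ is covered. Define a bias term and a variance term by
\begin{align}
\beta(t)&=\max\{\tr(Q_t^2X):X\succeq0,\ X_{ii}=1\text{ for all }i,\ \tr(LX)\le B\},\label{eq:beta}\\
V(t)&=\sum_{i=1}^n\min\{1,v_i(t)\},\nonumber
\end{align}
and set $\calE(t)=\beta(t)+V(t)$ and $\calE_\star=\inf_{t>0}\calE(t)$. The following statement summarizes Theorems \ref{thm:ucqp} and \ref{thm:trs}, which also contain $\ell_\infty$ bounds.

\begin{theorem}\label{thm:main}
For every connected graph and all $B,\sigma,t>0$,
\[
R(\hU_t)\asymp R(\hT_t)\asymp\calE(t).
\]
Moreover, for every $h\in\calH(B)$ and $\alpha>0$, each of the two estimates satisfies $\norm{\hest-h}_2^2\lesssim\calE(t)+s^2\alpha$ with probability at least $1-e^{-\alpha}$.
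\end{theorem}

The quantity $\calE(t)$ can be computed by semidefinite programming. It obeys the simple bound
\begin{equation}\label{eq:simple}
\calE(t)\le B\min\Big\{\frac t4,\frac1{\lambmin}\Big\}+s^2\sum_{j=1}^n\frac1{(1+t\lambda_j)^2}.
\end{equation}

\paragraph{Results for arbitrary estimators.} Consider the semidefinite program
\begin{equation}\label{eq:Phi}
\Phi=\max\{\tr X:\ 0\preceq X\preceq s^2I,\ X_{ii}\le1\text{ for all }i,\ \tr(LX)\le B\}.
\end{equation}

\begin{theorem}\label{thm:minimax}
For every connected graph and all $B,\sigma>0$, we have $\Phi/13\le R_\star\le4\Phi$.
\end{theorem}

The upper bound is attained by a filter built from the dual solution of \eqref{eq:Phi}. One might hope that \eqref{prog:ucqp} and \eqref{prog:trs} attain it as well. They do on many graphs, but not on all, and the next result gives the exact worst case.

\begin{theorem}\label{thm:gap}
For every connected graph and all $B,\sigma>0$,
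\[
\frac{R_\star}{s^2n}\ \lesssim\ \frac{\calE_\star}{s^2n}\ \lesssim\ \Big(\frac{R_\star}{s^2n}\Big)^{2/3}.
\]
For every $s\le1$ there is a sequence of graphs and values of $B$ along which $R_\star/(s^2n)\to0$ and the second inequality is tight up to a constant.
\end{theorem}

\paragraph{Conditions for denoising.} In the form used in \cite{tyagi}, these theorems give the following.

\begin{corollary}\label{cor:denoise}
There are absolute constants $c,C>0$ with the following properties. Let $\varepsilon\in(0,1)$ and $\varepsilon'=c\rho^2\varepsilon$.
\begin{enumerate}[label=\upshape(\roman*)]
\item Let $\sigma>0$ be arbitrary, and suppose that $\lambbar>0$ satisfies
\begin{equation}\label{eq:new}
N(\lambbar)\le\varepsilon'n\quad\text{and}\quad s^2\ge\frac{B}{(\varepsilon')^{3/2}\,n\lambbar}.
\end{equation}
Put $t=1/(\lambbar\sqrt{\varepsilon'})$. For every $h\in\calH(B)$, each of $\hU_t$ and $\hT_t$ satisfies \eqref{eq:denoise} in expectation, and also with probability at least $1-2e^{-\varepsilon'n}$.
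\item Let $\sigma\le\frac1{2\pi}$. If some estimator satisfies \eqref{eq:denoise} in expectation for all $h\in\calH(B)$, then there is a $\lambbar>0$ with $N(\lambbar)\le C\varepsilon n$ and $s^2\ge B/(C\varepsilon n\lambbar)$.
\end{enumerate}
\end{corollary}

For $\sigma\le\frac1{2\pi}$, condition \eqref{eq:new} lowers the threshold on $\sigma^2$ in \eqref{eq:old} by a factor of order $\triangle/(\lambbar\sqrt\varepsilon)$; recall that $\lambda_1\le2\triangle$. The additional hypotheses listed after \eqref{eq:old} are gone. Part (ii) shows that a lower bound on $\sigma$ is needed by every estimator once $\varepsilon<1/C$.

In the example of Section \ref{subsec:setup}, with $M$ and $\sigma$ fixed, \cite{tyagi} bounds the squared error of \eqref{prog:ucqp} by $O(n^{2/3})$, and the bound for \eqref{prog:trs} has a further term $\sigma^4n$. Corollary \ref{cor:function} shows that for all $M$ and $\sigma$, both estimators attain the minimax rate
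\[
\min\big\{n,\ s^2n,\ s^2+(M^2s^4n)^{1/3}\big\}.
\]
It also gives the $\ell_\infty$ rate $(\log n/n)^{1/3}$. Bounds in $\ell_\infty$ were the second open problem in \cite{tyagi}.

\paragraph{Outline of the paper.} Section \ref{sec:prelim} collects the tools. Sections \ref{sec:ucqp} and \ref{sec:trs} treat \eqref{prog:ucqp} and \eqref{prog:trs}. Section \ref{sec:minimax} proves Theorems \ref{thm:minimax} and \ref{thm:gap}. Section \ref{sec:regimes} proves Corollary \ref{cor:denoise}, selects $t$ from the data, and works out special graphs. Section \ref{sec:discussion} discusses related work and open problems.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Smoothing matrices.} The matrix $\triangle I-L$ has nonnegative entries, so the Neumann series for the inverse of $I+tL=(1+t\triangle)I-t(\triangle I-L)$ shows that $S_t$ does too. Also $S_t$ is symmetric and $S_t\ones=\ones$. Hence $S_t$ is a contraction in $\ell_2$ and in $\ell_\infty$, and
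\begin{equation}\label{eq:Vlow}
v_i(t)\ge s^2/n,\qquad V(t)\ge\min\{n,s^2\}.
\end{equation}
Comparing eigenvalues gives $Q_t^2\preceq\min\{t/4,1/\lambmin\}L$, which proves \eqref{eq:simple}. Clearly $\beta(t),V(t)\le n$. For $a\ge1$ we have $Q_t^2\preceq Q_{at}^2\preceq a^2Q_t^2$ and $S_{at}^2\preceq S_t^2\preceq a^2S_{at}^2$. So $\beta$ is nondecreasing, $V$ is nonincreasing, and
\begin{equation}\label{eq:doubling}
a^{-2}\calE(t)\le\calE(at)\le a^2\calE(t).
\end{equation}

\paragraph{Smooth signals.} If $h\in\calH(B)$, then $\real(hh^*)$ is feasible in \eqref{eq:beta}, and therefore
\begin{equation}\label{eq:bias}
\norm{Q_th}_2^2\le\beta(t).
\end{equation}
The next lemma shows that the relaxation \eqref{eq:beta} loses only a constant. Its proof is a smooth variant of Nesterov's rounding argument \cite{nesterov}.

\begin{lemma}\label{lem:round}
Let $\beta_0(t)=\max\{\norm{Q_tw}_2^2:w\in[-1,1]^n,\ w^TLw\le B\}$. Then $\beta_0(t)/2\le\beta(t)\le2e\,\beta_0(t)$.
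\end{lemma}
\begin{proof}
For $w$ feasible, put $h_i=(1-w_i^2/2)^{1/2}+\iota w_i/\sqrt2$. The real and imaginary parts are $2^{-1/2}$-Lipschitz functions of $w_i$, so $h\in\calH(B)$. Since $\norm{Q_th}_2^2\ge\norm{Q_tw}_2^2/2$, the first inequality follows from \eqref{eq:bias}.

Now let $X$ attain \eqref{eq:beta}, draw $g\sim\mathcal N(0,X)$, and put $w_i=\sin g_i$. Then $\expec[w_iw_j]=e^{-1}\sinh X_{ij}$. Entrywise powers of $X$ are positive semidefinite by the Schur product theorem, so $\expec[ww^T]\succeq X/e$. Also $\expec[w^TLw]\le\expec[g^TLg]\le B$. By rescaling, every $w\in[-1,1]^n$ satisfies $\norm{Q_tw}_2^2\le\beta_0(t)(1+w^TLw/B)$. Taking expectations gives $\beta(t)/e\le2\beta_0(t)$.
\end{proof}

\paragraph{Noise model.} Write $z/\rho=h+\xi$. The entries of $\xi$ are independent. The following facts hold for every $\sigma>0$ and are proved in Appendix \ref{app:noise}.

\begin{proposition}\label{prop:noise}
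Let $h\in\calC_n$ and $w\in\matR^n$.
\begin{enumerate}[label=\upshape(\roman*)]
\item\label{n:mom} $\expec\xi=0$ and $\expec\abs{w^T\xi}^2=s^2\norm w_2^2$. If $h=\ones$, then $\expec\abs{\imag(w^T\xi)}\ge0.4\,s\norm w_2$.
\item\label{n:input} $\expec\norm{z-h}_2^2=2n(1-\rho)\in[\rho^2s^2n,2\rho^2s^2n]$, and $\norm{z-h}_2^2\ge n(1-\rho)$ with probability at least $1-e^{-n/24}$.
\item\label{n:conc} If $F:\matC^n\to\matR$ is $K$-Lipschitz in $\ell_2$, then $\prob(F(\xi)>\expec F(\xi)+8Ks\sqrt\alpha)\le e^{-\alpha}$ for all $\alpha>0$.
\item\label{n:fisher} The density $\varphi$ of $2\pi\eta_1\bmod2\pi$ has Fisher information $J=\int(\varphi')^2/\varphi\le2/s^2$.
\end{enumerate}
\end{proposition}

We also use the Hanson--Wright inequality \cite{RV}. If $\zeta\in\matR^n$ has independent centered entries with $\prob(\abs{\zeta_i}>K\sqrt\alpha)\le2e^{-\alpha}$ for all $\alpha>0$, then for every matrix $A$ and $u>0$,
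\begin{equation}\label{eq:HW}
\prob\big(\abs{\zeta^TA\zeta-\expec\zeta^TA\zeta}>u\big)\le2\exp\Big(-c\min\Big\{\frac{u^2}{K^4\norm A_F^2},\frac u{K^2\norm A_{\mathrm{op}}}\Big\}\Big).
\end{equation}
By Proposition \ref{prop:noise}\ref{n:conc}, this applies to $\real\xi$ and to $\imag\xi$ with $K=8s$.

\paragraph{Entrywise projection.} For $a,b\in\matC$ with $\abs b=1$,
\begin{equation}\label{eq:proj}
\abs{\Pi(a)-b}\le2\min\{1,\abs{a-b}\},\qquad\abs a\,\abs{\Pi(a)-b}\ge\abs{\imag(\bar ba)}.
\end{equation}
The first bound follows from $\abs{\Pi(a)-a}=\abs{1-\abs a}\le\abs{a-b}$, and the second from $\abs a\abs{\Pi(a)-b}=\abs{\bar ba-\abs a}$. As in \cite{tyagi}, we use that $\Pi$ ignores positive scalar factors. In particular, $\Pi(S_rz)=\Pi(S_rh+S_r\xi)$.

\section{Error bounds for \eqref{prog:ucqp}}\label{sec:ucqp}
We study $\Pi(S_rz)$ simultaneously for all $r$ near a fixed $t>0$. Only $r=t$ is needed for \eqref{prog:ucqp}, but the uniform statements will also cover \eqref{prog:trs}. The noise is controlled by
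\[
Y_i=\sum_{k\ge0}2^{-k}\abs{(Q_t^kS_t\xi)_i},\qquad Z=\Big(\sum_{i=1}^n\min\{1,Y_i\}^2\Big)^{1/2}.
\]
We abbreviate $v_i=v_i(t)$.

\begin{lemma}\label{lem:envelope}
The following hold.
\begin{enumerate}[label=\upshape(\roman*)]
\item\label{e:det} If $\abs{r/t-1}\le\delta\le\frac12$, then $\abs{(S_r\xi)_i}\le Y_i$ and $\abs{(S_r\xi-S_t\xi)_i}\le2\delta Y_i$. Moreover, $\frac12\norm{Q_tw}_q\le\norm{Q_rw}_q\le\frac32\norm{Q_tw}_q$ for $w\in\matC^n$ and $q\in\{2,\infty\}$.
\item\label{e:mom} $\expec Y_i^2\le4v_i$ and $\expec Z^2\le4V(t)$.
\item\label{e:tail} Each of the bounds $Y_i\le\sqrt{v_i}(2+16\sqrt\alpha)$ and $Z\le2\sqrt{V(t)}+16s\sqrt\alpha$ holds with probability at least $1-e^{-\alpha}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Checking on eigenvectors of $L$, we find
\[
S_r=\sum_{k\ge0}(1-r/t)^kQ_t^kS_t,\qquad Q_r=\big(I+(r/t-1)S_r\big)Q_t.
\]
Part \ref{e:det} follows, since $\delta^k\le2\delta\,2^{-k}$ for $k\ge1$ and $S_r$ is a contraction.

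The $i$th row of $Q_t^kS_t$ has squared norm $(Q_t^{2k}S_t^2)_{ii}\le(S_t^2)_{ii}$. Proposition \ref{prop:noise}\ref{n:mom} and Minkowski's inequality give $\expec Y_i^2\le4v_i$, and so $\expec Z^2\le\sum_i\min\{1,4v_i\}\le4V(t)$.

The same row bound shows that $Y_i$ is a $(2\sqrt{v_i}/s)$-Lipschitz function of $\xi$. Since $\norm{Q_t^kS_t}_{\mathrm{op}}\le1$, the function $Z$ is $2$-Lipschitz. Now apply Proposition \ref{prop:noise}\ref{n:conc}.
\end{proof}

For $\abs{r/t-1}\le\frac12$, the bound \eqref{eq:proj} gives $\abs{\Pi(S_rz)_i-h_i}\le2\abs{(Q_rh)_i}+2\min\{1,Y_i\}$. Hence
\begin{equation}\label{eq:det}
\norm{\Pi(S_rz)-h}_2\le3\norm{Q_th}_2+2Z,\qquad\norm{\Pi(S_rz)-h}_\infty\le3\norm{Q_th}_\infty+2\max_iY_i.
\end{equation}

A lower bound takes more work, because $\Pi$ discards the radial part of the error. We have to show that enough of the bias and of the noise is tangential.

\begin{lemma}\label{lem:lower}
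Let $\test=\test(z)>0$ satisfy the following two conditions.
\begin{enumerate}[label=\upshape(\alph*)]
\item If $h=\ones$, then $\prob(\abs{\test/t-1}>\frac1{20})\le\frac1{400}$.
\item If $\real h_i\ge\frac{\sqrt{15}}4$ for all $i$, then $\prob(\abs{\test/t-1}>\frac12)\le\frac12$.
\end{enumerate}
Then $\hest=\Pi(S_{\test}z)$ satisfies $R(\hest)\gtrsim\calE(t)$.
\end{lemma}
\begin{proof}
Whenever $\abs{\test/t-1}\le\frac12$, we have $\abs{(S_{\test}h+S_{\test}\xi)_i}\le1+Y_i$, and \eqref{eq:proj} gives
\begin{equation}\label{eq:tangent}
(1+Y_i)\abs{\hest_i-h_i}\ge\big|\imag\big(\bar h_i(S_{\test}h+S_{\test}\xi)_i\big)\big|.
\end{equation}

\emph{Bounding the variance term.} Take $h=\ones$ and let $\Omega$ be the event $\abs{\test/t-1}\le\frac1{20}$. Then
\[
(1+Y_i)\abs{\hest_i-1}\ge\abs{\imag(S_t\xi)_i}-\tfrac1{10}Y_i-Y_i1_{\Omega^c}.
\]
On $\Omega$ this follows from \eqref{eq:tangent} and Lemma \ref{lem:envelope}\ref{e:det}, and off $\Omega$ the right side is nonpositive. By Proposition \ref{prop:noise}\ref{n:mom}, Lemma \ref{lem:envelope}\ref{e:mom} and (a), the right side has expectation at least $(0.4-0.2-0.1)\sqrt{v_i}$. The Cauchy--Schwarz inequality now gives
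\[
\expec\abs{\hest_i-1}^2\ge\frac{v_i}{100(1+2\sqrt{v_i})^2}\ge\frac{\min\{1,v_i\}}{900}.
\]
Thus $V(t)\le900R(\hest)$.

\emph{Bounding the bias term.} Let $w$ attain $\beta_0=\beta_0(t)$. Put $b_i=(1-w_i^2/16)^{1/2}$ and $h=b+\iota w/4$. Then $b_i\ge\sqrt{15}/4$, and $b_i$ is a $\frac1{15}$-Lipschitz function of $w_i$ that equals $1$ at $w_i=0$. Therefore $h\in\calH(B)$, and $15(\ones-b)$ is feasible for $\beta_0$. As $Q_t\ones=0$, we get $\norm{Q_tb}_2\le\sqrt{\beta_0}/15$.

Suppose that $\abs{\test/t-1}\le\frac12$, and define
\[
a_i=\imag\big(\bar h_i(S_{\test}h)_i\big)=-\tfrac14\big(b_i(Q_{\test}w)_i-w_i(Q_{\test}b)_i\big).
\]
By Lemma \ref{lem:envelope}\ref{e:det},
\[
\norm a_2\ge\frac14\Big(\frac{\sqrt{15}}4\cdot\frac12-\frac32\cdot\frac1{15}\Big)\sqrt{\beta_0}\ge\frac{\sqrt{\beta_0}}{11}.
\]
Since $\abs{a_i}\le1$, inequality \eqref{eq:tangent} yields
\[
\abs{\hest_i-h_i}\ge\frac{\abs{a_i}-Y_i}{1+Y_i}\ge\abs{a_i}-2\min\{1,Y_i\}.
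\]
By (b), it follows that $\norm{\hest-h}_2+2Z\ge\sqrt{\beta_0}/11$ with probability at least $\frac12$. Squaring and taking expectations gives $\beta_0\lesssim R(\hest)+V(t)\lesssim R(\hest)$. Lemma \ref{lem:round} completes the proof.
\end{proof}

\begin{theorem}\label{thm:ucqp}
Let $\sigma,t>0$ and $\hest=\hU_t$. For every $h\in\calC_n$ and $\alpha>0$, each of the bounds
\begin{align}
\norm{\hest-h}_2^2&\lesssim\norm{Q_th}_2^2+V(t)+s^2\alpha,\label{eq:l2}\\
\norm{\hest-h}_\infty^2&\lesssim\norm{Q_th}_\infty^2+(\alpha+\log n)\max_iv_i(t)\label{eq:linf}
\end{align}
holds with probability at least $1-e^{-\alpha}$. Moreover, $R(\hest)\asymp\calE(t)$ for every $B>0$.
\end{theorem}
\begin{proof}
The two bounds follow from \eqref{eq:det} with $r=t$ and Lemma \ref{lem:envelope}\ref{e:tail}, with a union bound over $i$ for \eqref{eq:linf}. Integrating \eqref{eq:l2} and using \eqref{eq:bias} gives $R(\hest)\lesssim\calE(t)+s^2$. Since also $R(\hest)\le4n$, we get $R(\hest)\lesssim\calE(t)$ from \eqref{eq:Vlow}. The reverse inequality is Lemma \ref{lem:lower} with $\test=t$.
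\end{proof}

\section{Error bounds for \eqref{prog:trs}}\label{sec:trs}
After projection, \eqref{prog:trs} is \eqref{prog:ucqp} with a random regularization parameter. This is a restatement of the usual optimality conditions; see \cite[Section 4]{tyagi}. Define
\[
F(r)=r^2\norm{S_r(h+\xi)}_2^2,\qquad\bar F(r)=r^2\big(n+s^2D(r)\big).
\]

\begin{lemma}\label{lem:trs_form}
Suppose that $\ones^Tz\ne0$, which holds almost surely, and let $\gamma=\Gamma(t)$. There is a unique $\test>0$ with $F(\test)=\bar F(t)$. The solution of \eqref{prog:trs} is unique, and $\hT_t=\Pi(S_{\test}z)$.
\end{lemma}
\begin{proof}
Each function $r/(1+r\lambda_j)$ is strictly increasing, and the one with $\lambda_j=0$ is unbounded. So $F$ increases strictly from $0$ to $\infty$, which defines $\test$. Put $\mu=\gamma/\test$ and $\gest=(\mu I+\gamma L)^{-1}z=\mu^{-1}S_{\test}z$. By \eqref{eq:Gamma}, $\norm\gest_2^2=\rho^2F(\test)/\gamma^2=n$. The vector $\gest$ is the unique minimizer over $\matC^n$ of $g^*(\mu I+\gamma L)g-2\real(g^*z)$. On the sphere, this function differs from the objective of \eqref{prog:trs} by a constant.
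\end{proof}

Next we locate $\test$. The point is that $\tr S_r^3$ controls both the slope of $\bar F$ and the fluctuations of $F$, so no assumption on the spectrum is needed.

\begin{lemma}\label{lem:locate}
Let $0<\delta\le\frac12$ and suppose that $\norm{S_{(1+\delta)t}h}_2^2\ge(1-\delta/4)n$. Then
\[
\prob\big(\abs{\test/t-1}>\delta\big)\le12\exp(-c\delta^2n/s^2).
\]
\end{lemma}
\begin{proof}
Put $r_\pm=(1\pm\delta)t$ and $\Lambda(r)=n+s^2\tr S_r^3$. Then $\bar F'(r)=2r\Lambda(r)$. The function $\Lambda$ is nonincreasing, and $\Lambda(t)\ge(1-\delta)^3\Lambda(r_-)$. Consequently
\begin{equation}\label{eq:slope}
\begin{aligned}
\bar F(r_+)-\bar F(t)&\ge(r_+^2-t^2)\Lambda(r_+)\ge\tfrac34\delta\,r_+^2\Lambda(r_+),\\
\bar F(t)-\bar F(r_-)&\ge(t^2-r_-^2)\Lambda(t)\ge\tfrac34\delta\,r_-^2\Lambda(r_-).
\end{aligned}
\end{equation}
For $r\in\{r_-,r_+\}$, write
\[
\frac{F(r)-\bar F(r)}{r^2}=\big(\norm{S_rh}_2^2-n\big)+2\real(h^*S_r^2\xi)+\big(\xi^*S_r^2\xi-s^2D(r)\big).
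\]
The first term lies in $[-\delta n/4,0]$, because $\norm{S_rh}_2$ is nonincreasing in $r$. The second is centered and $2\sqrt n$-Lipschitz in $\xi$. By Proposition \ref{prop:noise}\ref{n:conc}, its absolute value exceeds $\delta n/5$ with probability at most $2\exp(-c\delta^2n/s^2)$.

The third term is the sum of two centered quadratic forms with matrix $S_r^2$, one in $\real\xi$ and one in $\imag\xi$. We have $\norm{S_r^2}_{\mathrm{op}}=1$, $\Lambda(r)\ge n$, and
\[
\Lambda(r)^2\ge ns^2\tr S_r^3\ge ns^2\norm{S_r^2}_F^2.
\]
By \eqref{eq:HW}, its absolute value exceeds $\delta\Lambda(r)/5$ with probability at most $4\exp(-c\delta^2n/s^2)$.

Outside these events, $\abs{F(r)-\bar F(r)}\le\frac{13}{20}\delta r^2\Lambda(r)$ for both values of $r$. Then \eqref{eq:slope} gives $F(r_-)<\bar F(t)<F(r_+)$, and so $r_-<\test<r_+$.
\end{proof}

\begin{theorem}\label{thm:trs}
All conclusions of Theorem \ref{thm:ucqp} hold for $\hest=\hT_t$.
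\end{theorem}
\begin{proof}
\emph{Upper bounds.} We always have $\norm{\hest-h}_2^2\le4n$ and $\norm{\hest-h}_\infty\le2$. Fix a small absolute constant $c_1>0$. In view of \eqref{eq:Vlow}, both \eqref{eq:l2} and \eqref{eq:linf} are trivial unless
\[
\norm{Q_th}_2\le\sqrt n/24\quad\text{and}\quad s^2(1+\alpha)\le c_1n.
\]
Assume these two inequalities. By Lemma \ref{lem:envelope}\ref{e:det}, $\norm{Q_{3t/2}h}_2\le\sqrt n/16$, so $\norm{S_{3t/2}h}_2^2\ge(15/16)^2n\ge7n/8$. If $c_1$ is small enough, Lemma \ref{lem:locate} with $\delta=\frac12$ shows that $\abs{\test/t-1}\le\frac12$ except with probability $e^{-\alpha}/2$. Now use \eqref{eq:det} with $r=\test$, and Lemma \ref{lem:envelope}\ref{e:tail} with $\alpha+\log2$ for $Z$ and with $\alpha+\log2n$ for each $Y_i$. Since $s^2\le V(t)$ here, this proves \eqref{eq:l2} and \eqref{eq:linf}. The bound $R(\hest)\lesssim\calE(t)$ follows as in Theorem \ref{thm:ucqp}.

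\emph{Lower bound.} The hypothesis of Lemma \ref{lem:locate} holds for $h=\ones$ and any $\delta$. It holds with $\delta=\frac12$ if $\real h_i\ge\sqrt{15}/4$ for all $i$, since then $\norm{S_rh}_2^2\ge\abs{\ones^Th}^2/n\ge15n/16$. Hence Lemma \ref{lem:lower} applies when $s^2\le c_2n$, for a small absolute constant $c_2$.

If $s^2>c_2n$, we use Theorem \ref{thm:minimax}, whose proof does not depend on this section. The matrix $\min\{1,s^2/n\}\ones\ones^T$ is feasible in \eqref{eq:Phi}, so $R(\hest)\ge\min\{n,s^2\}/13\gtrsim n\gtrsim\calE(t)$.
\end{proof}

Together with \eqref{eq:bias}, Theorems \ref{thm:ucqp} and \ref{thm:trs} prove Theorem \ref{thm:main}.

\begin{remark}
The reparametrization $\Gamma$ matters only for large noise. If $\sigma\le\frac1{2\pi}$, then $\Gamma(t)\asymp t$. By \eqref{eq:doubling}, the two programs with the same $\gamma$ then have the same risk up to constants.
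\end{remark}

\section{Minimax error bounds}\label{sec:minimax}

\subsection{Lower bound}
We use the van Trees method \cite{GL}, adapted to a periodic loss in the spirit of \cite{NTR}.

\begin{lemma}\label{lem:vantrees}
Let $A\in\matR^{n\times k}$, and suppose that $X=AA^T$ satisfies $X\preceq s^2I$ and $X_{ii}\le1$ for all $i$. For $\theta\in[-1,1]^k$, define $h(\theta)\in\calC_n$ by $h_i(\theta)=\exp(\iota(A\theta)_i)$. Then every estimator satisfies
\[
\sup_{\theta\in[-1,1]^k}\expec\norm{\hest-h(\theta)}_2^2\ge\frac{\tr X}{13}.
\]
\end{lemma}
\begin{proof}
Give $\theta$ the prior density $\nu(\theta)=\prod_j\cos^2(\pi\theta_j/2)$. Each factor has Fisher information $\pi^2$. With $\phi_j=\arg z_j$, the joint density of $(\theta,\phi)$ is
\[
q(\theta,\phi)=\nu(\theta)\prod_{j=1}^n\varphi\big(\phi_j-(A\theta)_j\big).
\]
Expectations below are taken under $q$.

Fix $i$ with $X_{ii}>0$, and let $\partial$ be the derivative in $\theta$ along the $i$th row of $A$. Then $\partial(A\theta)_j=X_{ij}$. The score $U=\partial\log q$ is a sum of independent centered real terms. By Proposition \ref{prop:noise}\ref{n:fisher} and $X^2\preceq s^2X$,
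\[
\expec U^2=\pi^2X_{ii}+J\,(X^2)_{ii}\le(\pi^2+2)X_{ii}.
\]
Let $T=\hest_i\overline{h_i(\theta)}-1$, so that $\abs T=\abs{\hest_i-h_i(\theta)}$ and $\partial T=-\iota X_{ii}(1+T)$. Since $\nu$ vanishes on the boundary of the cube, integration by parts gives $\expec[TU]=-\expec[\partial T]=\iota X_{ii}(1+\expec T)$. In other words,
\[
\expec\big[T(U-\iota X_{ii})\big]=\iota X_{ii}.
\]
By the Cauchy--Schwarz inequality and $X_{ii}\le1$,
\[
\expec\abs T^2\ge\frac{X_{ii}^2}{\expec U^2+X_{ii}^2}\ge\frac{X_{ii}}{\pi^2+3}\ge\frac{X_{ii}}{13}.
\]
Summing over $i$ proves the lemma.
\end{proof}

\subsection{An optimal estimator}
The matrix $X=0$ satisfies the constraints $X_{ii}\le1$ and $\tr(LX)\le B$ strictly. By Lagrange duality over the convex set $\{0\preceq X\preceq s^2I\}$, there are multipliers $p\in[0,\infty)^n$ and $u\ge0$ for these constraints such that
\begin{equation}\label{eq:dual}
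\Phi=uB+\norm p_1+s^2\tr W,\qquad\text{where}\quad W=(I-H)_+,\quad H=uL+\diag(p).
\end{equation}
Here $(\cdot)_+$ replaces the negative eigenvalues by zero. Our estimator is $\Pi(Wz)$. It exploits the fact that $h^*\diag(p)h$ has the same value $\norm p_1$ for all $h\in\calC_n$.

\begin{proof}[Proof of Theorem \ref{thm:minimax}]
Since $H\succeq0$, comparing eigenvalues gives $W^2\preceq W$ and $(I-W)^2\preceq H$. For $h\in\calH(B)$, it follows that
\[
\expec\norm{W(h+\xi)-h}_2^2=\norm{(I-W)h}_2^2+s^2\tr W^2\le h^*Hh+s^2\tr W\le\Phi.
\]
By \eqref{eq:proj}, $R(\Pi(Wz))\le4\Phi$.

For the lower bound, let $X$ attain \eqref{eq:Phi}. Choose an orthogonal matrix $O$ such that $A=X^{1/2}O$ makes $A^TLA$ diagonal. For every $\theta\in[-1,1]^n$,
\[
h(\theta)^*Lh(\theta)\le\theta^TA^TLA\theta\le\tr(A^TLA)=\tr(LX)\le B.
\]
So all the signals in Lemma \ref{lem:vantrees} lie in $\calH(B)$, and $R_\star\ge\Phi/13$.
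\end{proof}

In many cases $\Phi$ can be read off from the spectrum. Put
\[
\Psi=\inf_{\lambda>0}\Big\{s^2N(\lambda)+\frac B\lambda\Big\}.
\]
Let $P_{\le\lambda}$ be the projector onto the eigenvectors of $L$ with eigenvalue at most $\lambda$. We call $G$ \emph{$\kappa$-flat} if $(P_{\le\lambda})_{ii}\le\kappa\tr(P_{\le\lambda})/n$ for all $i$ and $\lambda$. Vertex-transitive graphs are $1$-flat.

\begin{lemma}\label{lem:spectral}
We have $\Psi/(2\max\{1,s^2\})\le\Phi\le\min\{n,\Psi\}$. If $G$ is $\kappa$-flat, then also $\Phi\ge\min\{n/\kappa,\Psi/2\}$.
\end{lemma}
\begin{proof}
For $X$ feasible in \eqref{eq:Phi}, we have $\tr X\le n$. Evaluating the trace in an eigenbasis of $L$ gives $\tr X\le s^2N(\lambda)+B/\lambda$. This proves the upper bound.

As $N$ is left-continuous, there is a largest $\lambda>0$ with $s^2\lambda N(\lambda)\le B$. For this $\lambda$ we have $\Psi\le2B/\lambda$, and $k=\tr P_{\le\lambda}$ satisfies $s^2\lambda k\ge B$. Thus $X=\frac B{k\lambda}P_{\le\lambda}$ satisfies $0\preceq X\preceq s^2I$, $\tr(LX)\le B$ and $\tr X\ge\Psi/2$. It becomes feasible after division by $\max\{1,\max_iX_{ii}\}$. Finally, $X_{ii}\le s^2$ always, and $X_{ii}\le\kappa\tr(X)/n$ if $G$ is $\kappa$-flat.
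\end{proof}

\begin{remark}
For large noise, $\min\{n,\Psi\}$ can be far above the minimax risk. Attach a pendant vertex to each of $k$ vertices of a clique of size $k^2$, and take $s^2=k$ and $B=k^2$. Vectors supported on the pendant vertices show that $N(\lambda)\ge k$ for $\lambda>1$, so $\Psi\ge k^2$. In \eqref{eq:Phi}, however, the clique contributes at most $s^2+B/k^2$ to the trace and the pendant vertices at most $k$. Hence $\Phi\le2k+1$.
\end{remark}

\subsection{Comparison with \eqref{prog:ucqp} and \eqref{prog:trs}}

\begin{lemma}\label{lem:truncate}
With $u,p,W$ as in \eqref{eq:dual}, every matrix $0\preceq X\preceq aI$ satisfies
\[
\sum_{i=1}^n\min\{1,X_{ii}\}\le a\tr W+\norm p_1+u\tr(LX).
\]
\end{lemma}
\begin{proof}
Write $X$ as the Gram matrix of vectors $w_1,\dots,w_n$. Let $X'$ be the Gram matrix of their projections $w_i/\max\{1,\norm{w_i}_2\}$ onto the unit ball. Then $X'_{ii}=\min\{1,X_{ii}\}$ and $0\preceq X'\preceq aI$. The projection does not increase distances, so $\tr(LX')\le\tr(LX)$. Since $I\preceq W+H$, we have $\tr X'\le\tr(WX')+\tr(HX')$, which gives the claim.
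\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
The first inequality follows from Theorem \ref{thm:main}. For the second, put $K=(s^2n/\Phi)^{1/3}\ge1$. By Theorem \ref{thm:minimax}, it is enough to show that $\calE_\star\le5K\Phi$. Since $\calE_\star\le2n$, we may assume $K\Phi\le n$.

Take $t=Ku$. The value $t=0$ is allowed, as $\calE$ is continuous there. Then $\beta(t)\le KuB/4\le K\Phi$ and $uLS_t=Q_t/K\preceq I/K$. Applying Lemma \ref{lem:truncate} to $S_t$ and to $s^2S_t^2$ gives
\[
\tr S_t\le\tr W+\norm p_1+\frac nK,\qquad V(t)\le\Phi+\frac{s^2\tr S_t}K.
\]
Since $s^2\tr W\le\Phi$ and $\norm p_1\le\Phi\le n/K$, we conclude that $V(t)\le2\Phi+2s^2n/K^2\le4K\Phi$.

For tightness, let $k\ge2$ and let $G$ be the Cartesian product of the complete graphs on $k^2$ and $k^3$ vertices. Then $n=k^5$, the distinct eigenvalues are $0,k^2,k^3,k^2+k^3$, and $N(k^3)=k^2$. Let $s\le1$ and $B=s^2n$. Lemma \ref{lem:spectral} with $\lambda=k^3$ gives $\Phi\le2s^2n/k^3$.

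If $t\le k^{-2}$, then $S_t\succeq I/(k+2)$, so $V(t)\ge s^2n/(4k^2)$. If $t\ge k^{-2}$, take an eigenvector $\chi\in\calC_n$ with eigenvalue $k^2$, obtained by labelling the vertices of the first factor by the roots of unity of order dividing $k^2$. The matrix $(1-s^2/k^2)\ones\ones^T+(s^2/k^2)\real(\chi\chi^*)$ is feasible in \eqref{eq:beta} and gives $\beta(t)\ge s^2n/(4k^2)$. Hence
\[
\frac{\calE_\star}{s^2n}\ge\frac1{4k^2},\qquad\text{while}\qquad\frac{R_\star}{s^2n}\le\frac8{k^3}.\qedhere
\]
\end{proof}

\section{Denoising regimes and special graphs}\label{sec:regimes}

\subsection{Conditions for denoising}
\begin{proof}[Proof of Corollary \ref{cor:denoise}]
(i) By \eqref{eq:new}, $tB\le\varepsilon's^2n$ and $D(t)\le N(\lambbar)+n/(t\lambbar)^2\le2\varepsilon'n$. Put $\alpha=\varepsilon'n$. By \eqref{eq:simple} and Proposition \ref{prop:noise}\ref{n:input},
\[
\calE(t)+s^2\alpha\le4\varepsilon's^2n\le4c\,\varepsilon\,\expec\norm{z-h}_2^2.
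\]
For $c\le1/24$ small enough, the claims follow from Theorem \ref{thm:main} and the lower tail bound in Proposition \ref{prop:noise}\ref{n:input}.

(ii) Here $s^2\le e-1$. Lemma \ref{lem:spectral} and Theorem \ref{thm:minimax} give $\Psi\lesssim R_\star\le2\varepsilon s^2n$. Take $\lambbar$ with $s^2N(\lambbar)+B/\lambbar\le2\Psi$.
\end{proof}

The exponent $3/2$ in \eqref{eq:new} cannot be lowered for these two estimators. In the product graphs above, $\lambbar=k^3$ gives $N(\lambbar)/n=B/(s^2n\lambbar)=k^{-3}$, whereas no choice of $\gamma$ achieves an $\varepsilon$ of smaller order than $k^{-2}$.

\subsection{Choosing the regularization parameter}
Since $\beta$ and $V$ are monotone, any $t$ with $\beta(t)\asymp V(t)$ satisfies $\calE(t)\asymp\calE_\star$. This choice requires $B$. Lepski's method \cite{lepski} removes that requirement at the price of a constant.

\begin{proposition}\label{prop:lepski}
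Given $G$ and $\sigma$, one can select $t$ from the data, for either estimator, so that the resulting estimate satisfies
\[
\expec\norm{\hest-h}_2^2\lesssim\inf_{t>0}\big\{\norm{Q_th}_2^2+V(t)\big\}\quad\text{for all }h\in\calC_n.
\]
In particular, $R(\hest)\lesssim\calE_\star$ for all $B$ simultaneously.
\end{proposition}
\begin{proof}
By \eqref{eq:Vlow} we may assume $s^2<n$. Then $V$ decreases continuously from $V(0)>s^2$ to the limit $s^2$. Let $m$ be the least integer with $2^ms^2\ge V(0)$. Choose $t_1>\dots>t_m>0$ with $V(t_j)=2^js^2$ for $j<m$ and $t_m^2\lambda_1^2n\le s^2$. Let $\hest^{(j)}$ be the estimate at $t_j$. Let $j_0$ be the least $j$ with $\norm{Q_{t_j}h}_2^2\le2^js^2$; the index $m$ has this property. By \eqref{eq:l2}, there is an absolute constant $C_0$ such that
\begin{equation}\label{eq:lepski}
\prob\big(\norm{\hest^{(k)}-h}_2^2>C_0s^2(2^k+\alpha)\big)\le e^{-\alpha}\qquad(k\ge j_0,\ \alpha>0).
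\end{equation}
Select the least index $\hat\jmath$ such that $\norm{\hest^{(\hat\jmath)}-\hest^{(k)}}_2^2\le8C_02^ks^2$ for all $k\ge\hat\jmath$.

By the triangle inequality through $\hest^{(j_0)}$, the event $\hat\jmath\le j_0$ contributes $O(2^{j_0}s^2)$ to the expected error. For $k\ge j_0$, \eqref{eq:lepski} gives $\prob(\hat\jmath>k)\le\sum_{l\ge k}e^{-2^l}\le2e^{-2^k}$. By \eqref{eq:lepski} and Cauchy--Schwarz, an event $\hat\jmath=k>j_0$ therefore contributes $O(2^ks^2e^{-2^{k-2}})$. These terms sum to $O(s^2)$.

It remains to see that $\norm{Q_th}_2^2+V(t)\ge2^{j_0-1}s^2$ for all $t$. If $j_0=1$, this is \eqref{eq:Vlow}. Otherwise, the second term is this large for $t\le t_{j_0-1}$, and the first is for $t\ge t_{j_0-1}$.
\end{proof}

\subsection{Special graphs}
We now evaluate the bounds on the three graphs studied in \cite{tyagi} and on grids. The proofs of the next two corollaries are in Appendix \ref{app:graphs}.

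\begin{corollary}\label{cor:graphs}
Parts (i)--(iii) hold for all $B,\sigma>0$.
\begin{enumerate}[label=\upshape(\roman*)]
\item (Complete graph) $\calE_\star\asymp R_\star\asymp\min\{n,\ s^2n,\ s^2+B/n\}$.
\item (Star graph) $\calE_\star\asymp R_\star\asymp\min\{n,\ s^2n,\ s^2+B\}$.
\item (Path graph) $\calE_\star\asymp R_\star\asymp\min\{n,\ s^2n,\ s^2+(Bs^4n^2)^{1/3}\}$.
\item (Grid) Let $G$ be the grid $[m]^d$, with $n=m^d$ and $B=n/m^2$, the scaling of a Lipschitz function on $[0,1]^d$. With constants depending on $d$ and $\sigma$,
\[
\frac{R_\star}n\asymp n^{-\frac2{d+2}},\qquad
\frac{\calE_\star}n\asymp\begin{cases}n^{-2/(d+2)},&d\le3,\\ (\log n/n)^{1/3},&d=4,\\ n^{-4/(3d)},&d\ge5.\end{cases}
\]
\end{enumerate}
\end{corollary}

So in the setting of (iv), \eqref{prog:ucqp} and \eqref{prog:trs} are rate optimal exactly when $d\le3$.

\paragraph{Denoising modulo samples of a function.} We return to the example of Section \ref{subsec:setup}.

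\begin{corollary}\label{cor:function}
Let $M,\sigma>0$, let $\hest$ be $\hU_t$ or $\hT_t$, and put $r_n=\min\{n,s^2n,s^2+(M^2s^4n)^{1/3}\}$.
\begin{enumerate}[label=\upshape(\roman*)]
\item If $t=\min\{(sn/M)^{4/3},(sn/M)^2\}$, then $\expec\norm{\hest-h}_2^2\lesssim r_n$ for every $M$-Lipschitz $f$.
\item Every estimator has expected squared error $\gtrsim r_n$ for some $M$-Lipschitz $f$.
\item If $t=(sn\sqrt{\log n}/M)^{4/3}$, then for every $M$-Lipschitz $f$, with probability at least $1-n^{-2}$,
\[
\norm{\hest-h}_\infty\lesssim\Big(\frac{Ms^2\log n}n\Big)^{1/3}+s\sqrt{\frac{\log n}n}.
\]
\end{enumerate}
\end{corollary}

Recall that $\expec\norm{z-h}_2^2\asymp n\min\{1,s^2\}$. For fixed $M$, the ratio of $r_n$ to this quantity tends to zero if and only if
\[
n\sigma\to\infty\quad\text{and}\quad e^{4\pi^2\sigma^2}/n\to0.
\]
The corresponding range in \cite{tyagi} is $n^{-1/3}\ll\sigma\lesssim1$ for \eqref{prog:ucqp}, and $(\log n/\sqrt n)^{1/2}\lesssim\sigma\ll1$ for \eqref{prog:trs}.

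\section{Discussion}\label{sec:discussion}

\subsection{Related work}
The closest work is \cite{tyagi}, from which we take the model, the criterion \eqref{eq:denoise}, and the idea of rescaling by $1/\rho$ before projecting. Fanuel and Tyagi \cite{FT} obtained the $\ell_\infty$ rate $(\log n/n)^{1/(d+2)}$ for Lipschitz functions on grids with $\sigma\le\frac1{2\pi}$, using a nearest neighbor estimator. Corollary \ref{cor:function}(iii) shows that \eqref{prog:ucqp} and \eqref{prog:trs} match this rate for $d=1$. The same authors treated H\"older classes by local polynomials \cite{FT2}. Semidefinite relaxations of \eqref{prog:qcqp} are studied in \cite{FT,condat}; those programs depend on the data and have a different role from \eqref{eq:beta} and \eqref{eq:Phi}. Smoothness over a graph has since been used in other observation models, including dynamic angular synchronization \cite{ACT} and partial linear measurements \cite{tyagi25}.

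\subsection{Smooth functions on graphs under additive noise}
For a real signal in additive Gaussian noise, the smoothness class is an ellipsoid (unbounded along $\ones$). Its minimax theory goes back to Pinsker \cite{pinsker}, and $\Psi$ is the familiar rate from that theory. Rates for grids and grid-like graphs are given in \cite{SWT,KvZ}. The right side of \eqref{eq:simple} is the standard bias--variance bound for Laplacian smoothing. Its use on the path follows Sadhanala, Wang and Tibshirani \cite{SWT}, a route that was suggested in \cite{tyagi}. They also conjectured that Laplacian smoothing is suboptimal on grids of dimension $d\ge5$, and \cite{GBT} reports similar behavior on neighborhood graphs. Corollary \ref{cor:graphs}(iv) proves the counterpart of this conjecture for modulo samples.

Juditsky and Nemirovski \cite{JN} showed that, under additive Gaussian noise, a semidefinite program gives the minimax risk over an intersection of ellipsoids up to a logarithmic factor. Theorem \ref{thm:minimax} is a result of this type for a particular nonconvex class and wrapped noise, with no logarithmic loss.

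\subsection{The analysis technique of Tyagi \cite{tyagi}}
The bias is bounded in \cite{tyagi} by $2\triangle\gamma^2B$. The bound $\gamma B/4$ is much smaller when $\gamma\triangle\gg1$, which is the relevant range on paths and grids. For \eqref{prog:trs}, the proof in \cite{tyagi} pays for the distance from $1$ of the multiplier $\mu$ in Lemma \ref{lem:trs_form}. This produces the term $\sigma^4n$ and the conditions on the spectrum. The projection $\Pi$ removes the scalar $\mu^{-1}$, so for upper bounds it suffices to know $\test=\gamma/\mu$ within a constant factor. Finally, Proposition \ref{prop:noise} is stated in terms of $s$ for all $\sigma$, which lets one argument cover both very small and very large noise.

\subsection{Future work}
\begin{enumerate}
\item \textit{Exact constants.} Our bounds are sharp up to absolute constants, which we have not optimized. An asymptotically exact result of Pinsker type remains open.
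\item \textit{The nonconvex estimator.} We have not determined the risk of \eqref{prog:qcqp} or of its semidefinite relaxation. It would be interesting to know whether either can beat $\calE_\star$ by more than a constant on some graphs.
\end{enumerate}

\appendix

\section{Proof of Proposition \ref{prop:noise}}\label{app:noise}
Put $\tau=2\pi\sigma$ and let $\phi\sim\mathcal N(0,\tau^2)$. Then $\xi_i$ has the law of $h_i(e^{\iota\phi}/\rho-1)$, and $\expec e^{\iota k\phi}=\rho^{k^2}$. We will use
\begin{equation}\label{eq:kurt}
\expec(1-\cos\phi)^2=\tfrac12(1-\rho)^2(3+2\rho+\rho^2)\le3\big(\expec(1-\cos\phi)\big)^2.
\end{equation}

\paragraph{Proof of \ref{n:mom}.} We have $\expec\xi_i=0$ and $\expec\abs{\xi_i}^2=\rho^{-2}-1$, which gives the first two claims. If $h=\ones$, then $\imag\xi_i$ has the law of $\rho^{-1}\sin\phi$, with variance $(1-\rho^4)/(2\rho^2)\ge s^2/2$. Applying \eqref{eq:kurt} to the Gaussian variable $2\phi$ gives $\expec\sin^4\phi\le3(\expec\sin^2\phi)^2$. By independence, $T=\imag(w^T\xi)$ satisfies $\expec T^4\le3(\expec T^2)^2$. H\"older's inequality $\expec T^2\le(\expec\abs T)^{2/3}(\expec T^4)^{1/3}$ then yields $\expec\abs T\ge(\expec T^2/3)^{1/2}\ge s\norm w_2/\sqrt6$.

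\paragraph{Proof of \ref{n:input}.} The variables $T_i=\abs{z_i-h_i}^2$ are independent copies of $2(1-\cos\phi)$, with mean $a=2(1-\rho)$. The bounds on the mean follow from $\rho^2s^2=(1-\rho)(1+\rho)$. By \eqref{eq:kurt}, $\expec T_i^2\le3a^2$. Since $T_i\ge0$, we get $\expec e^{-uT_i}\le\exp(-ua+3u^2a^2/2)$ for $u\ge0$. Chernoff's bound with $u=1/(6a)$ gives $\prob(\sum_iT_i\le na/2)\le e^{-n/24}$.

\paragraph{Proof of \ref{n:conc}.} We claim that $\phi$ has the same law modulo $2\pi$ as $\psi(g)$, where $g\sim\mathcal N(0,1)$ and $\psi$ is $\ell$-Lipschitz with $\ell^2\le27(1-\rho^2)$.

If $\tau\le\pi$, take $\psi(g)=\tau g$ and note that $\tau^2\le(1+\tau^2)(1-e^{-\tau^2})\le11(1-\rho^2)$. If $\tau>\pi$, the wrapped density $\varphi$ on $[-\pi,\pi]$ is a circular convolution of the wrapped $\mathcal N(0,\pi^2)$ density with a probability measure. Hence $\varphi\ge e^{-1/2}/(\pi\sqrt{2\pi})$. Let $\psi$ be the quantile function of $\varphi$ composed with the standard normal distribution function. It is $\pi\sqrt e$-Lipschitz, and $\pi^2e\le27(1-e^{-\pi^2})$. This proves the claim.

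Thus $F(\xi)$ is distributed as a function of a standard Gaussian vector with Lipschitz constant $K\ell/\rho\le\sqrt{27}Ks$. A $K'$-Lipschitz function of such a vector exceeds its mean by more than $K'\sqrt{2\alpha}$ with probability at most $e^{-\alpha}$ \cite[Theorem 5.6]{BLM}. Since $\sqrt{54}<8$, the result follows.

\paragraph{Proof of \ref{n:fisher}.} By the Jacobi triple product,
\[
2\pi\varphi(x)=\sum_{k\in\mathbb Z}\rho^{k^2}e^{\iota kx}=\prod_{m\ge1}(1-\rho^{2m})\,\abs{1+\rho^{2m-1}e^{\iota x}}^2.
\]
Expanding the logarithms and summing over $m$ gives
\[
\log\varphi(x)=\text{const}+2\sum_{k\ge1}\frac{(-1)^{k-1}}k\,\frac{\rho^k}{1-\rho^{2k}}\cos kx.
\]
The coefficients decay geometrically, so we may differentiate term by term:
\[
J=-\int\varphi\,(\log\varphi)''=\sum_{k\ge1}(-1)^{k-1}\frac{k\,\rho^{k^2}}{\sinh(k\tau^2/2)}.
\]
Both $k/\sinh(k\tau^2/2)$ and $\rho^{k^2}$ decrease in $k$. The alternating sum is therefore at most its first term, which is $2\rho^2/(1-\rho^2)=2/s^2$. \qed

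\section{Proofs of Corollaries \ref{cor:graphs} and \ref{cor:function}}\label{app:graphs}

\begin{proof}[Proof of Corollary \ref{cor:graphs}]
We always have $\Phi\asymp R_\star\lesssim\calE_\star\le\calE(0)=\min\{n,s^2n\}$. For (i)--(iii) it is therefore enough to bound $\Phi$ from below and $\calE_\star$ from above.

(i), (ii) The complete graph has nonzero eigenvalues $n$ and is $1$-flat, so $\Psi=\min\{s^2n,s^2+B/n\}$. The star has nonzero eigenvalues $1$, with multiplicity $n-2$, and $n$. It is $2$-flat, and $\Psi\asymp\min\{s^2n,s^2+B\}$. Lemma \ref{lem:spectral} gives the lower bounds. Letting $t\to\infty$ in \eqref{eq:simple} gives $\calE_\star\le s^2+B/\lambmin$.

(iii) The path has eigenvalues $4\sin^2\frac{\pi j}{2n}\in[4j^2/n^2,\pi^2j^2/n^2]$ for $0\le j<n$. Its unit eigenvectors are cosines with squared entries at most $2/n$. So it is $2$-flat, and $N(\lambda)\gtrsim\min\{n,1+n\sqrt\lambda\}$. This gives $\Psi\gtrsim\min\{s^2n,s^2+(Bs^4n^2)^{1/3}\}$. In the other direction,
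\begin{equation}\label{eq:pathD}
D(t)\le1+\int_0^\infty\frac{dx}{(1+4tx^2/n^2)^2}\le1+\frac n{\sqrt t},
\end{equation}
and therefore
\begin{equation}\label{eq:pathE}
\calE(t)\le tB/4+s^2\min\{n,1+n/\sqrt t\}.
\end{equation}
Take $t=(s^2n/B)^{2/3}$.

(iv) The eigenvalues are indexed by $k\in\{0,\dots,m-1\}^d$ and are of order $\norm k_2^2/m^2$. The unit eigenvectors are products of cosines, with squared entries at most $2^d/n$. Thus $N(\lambda)\asymp\min\{n,1+n\lambda^{d/2}\}$, and Lemma \ref{lem:spectral} gives $R_\star\asymp\Psi\asymp n^{d/(d+2)}$.

Let $1\le t\le m^2$. There is an eigenvalue of order $1/t$. A multiple of its eigenvector with squared norm of order $tB\le n$ is feasible in Lemma \ref{lem:round}. Together with $\beta(t)\le tB/4$, this gives $\beta(t)\asymp nt/m^2$. Since $\sigma$ is fixed and $(S_t^2)_{ii}\le1$,
\[
V(t)\asymp D(t)\asymp\sum_{j=0}^{m-1}\frac{(1+j)^{d-1}}{(1+tj^2/m^2)^2}\asymp
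\begin{cases}nt^{-d/2},&d\le3,\\ nt^{-2}\log(2t),&d=4,\\ nt^{-2},&d\ge5.\end{cases}
\]
In the three cases, $\beta(t)\asymp V(t)$ at $t=m^{4/(d+2)}$, $(m^2\log m)^{1/3}$ and $m^{2/3}$ respectively. By monotonicity, $\calE_\star\asymp nt/m^2$ at these values.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:function}]
(i) Apply Theorem \ref{thm:main}, using \eqref{eq:pathE} with $B\asymp M^2/n$ and the bound $\calE(t)\le2n$.

(ii) Lemma \ref{lem:vantrees} with the single column $\min\{1,s/\sqrt n\}\ones$ gives the lower bound $\min\{n,s^2\}/13$ from constant functions.

Next, let $1\le\ell\le n/2$ be an integer and put $a=\min\{1,s/\sqrt\ell,M\ell/n\}$. Take $\lfloor n/(2\ell)\rfloor$ disjoint blocks of $2\ell$ consecutive vertices. For each block, let $A$ have a column with entries $a(1-\abs{j-\ell}/\ell)$, $0\le j<2\ell$, on that block and zero elsewhere. The squared norm of such a column lies in $[2\ell a^2/3,\ell a^2]$. So $X=AA^T$ satisfies the hypotheses of Lemma \ref{lem:vantrees}, and $\tr X\ge na^2/6$. Consecutive entries of $A\theta$ differ by at most $a/\ell\le M/n$, so $A\theta/(2\pi)$ consists of samples of an $M$-Lipschitz function.

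Put $\ell_0=(sn/M)^{2/3}$, so that $s^2n/\ell_0=(M^2s^4n)^{1/3}$. If $\ell_0\le1$, the choice $\ell=1$ gives a lower bound of order $\min\{n,s^2n\}$. If $1<\ell_0\le n/2$, the choice $\ell=\lfloor\ell_0\rfloor$ gives one of order $\min\{n,(M^2s^4n)^{1/3}\}$. If $\ell_0>n/2$, then $(M^2s^4n)^{1/3}\le2s^2$. In each case, combining with the bound from constant functions proves (ii).

(iii) Fix $i$ and let $w_j=(j-i)^2$. Then $-Lw\le2\cdot\ones$ entrywise, so $S_tw=w-tS_tLw\le w+2t\ones$. The $i$th entry reads $\sum_j(S_t)_{ij}(j-i)^2\le2t$. By Jensen's inequality,
\[
\abs{(Q_th)_i}\le\frac{2\pi M}{n-1}\sum_j(S_t)_{ij}\abs{j-i}\lesssim\frac{M\sqrt t}n.
\]
The bound on the eigenvectors and \eqref{eq:pathD} give $v_i(t)\le2s^2D(t)/n\le2s^2(n^{-1}+t^{-1/2})$. Insert these two estimates in \eqref{eq:linf} with $\alpha=2\log n$.
\end{proof}

\end{document}
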